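\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cN{{\mathcal N}}
\newcommand\cX{{\mathcal X}}
\newcommand\FF{{\mathbb F}}
\newcommand\QQ{{\mathbb Q}}

\title{Intersecting cliques and forbidden intervals of intersection sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $B_{r,s}$ consist of two $r$-cliques with exactly $s$ common vertices. The $(r+t)$-cliques of a $B_{r,s}$-free graph form a set system that misses an interval of intersection sizes. We study the general problem: how many $k$-subsets of an $n$-set can one choose if no two meet in at least $\ell$ but fewer than $k-\ell'$ elements? For $\ell\ge\ell'$, Frankl and F\"uredi found the asymptotic answer in 1985 when $k-\ell$ has a prime power divisor larger than $\ell'$, and this hypothesis is conjectured to be unnecessary. We prove the sharp bound, for every $n$, whenever there is a prime $q$ with $\ell'<q\le k-\ell$, and we show that it is attained precisely by Steiner systems. For large $k$, this proves the conjecture as soon as $1+k^{0.525}$ sizes are forbidden, and hence for almost all triples $(k,\ell,\ell')$. We also obtain a sharp inequality between the numbers of cliques of two sizes in $B_{r,s}$-free graphs.
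\end{abstract}

\section{Introduction}

Write $\cN(H,G)$ for the number of copies of $H$ in a graph $G$. The generalized Tur\'an number $\ex(n,H,F)$, whose systematic study goes back to Alon and Shikhelman \cite{AS}, is the largest value of $\cN(H,G)$ over $F$-free graphs $G$ with $n$ vertices. Let $B_{r,s}$ be the union of two $r$-cliques that have exactly $s$ vertices in common. Liu and Wang \cite{LW} studied $\ex(n,K_r,B_{r,s})$, and Gerbner and Patk\'os \cite{GP} went on to count cliques of other sizes. Related results on cliques with restricted intersections can be found in \cite{GJ,HL,ZZ}.

The upper bound of \cite{GP} on $\ex(n,K_{r+t},B_{r,s})$ rests on the observation that two $(r+t)$-cliques of a $B_{r,s}$-free graph cannot share between $s$ and $s+2t$ vertices. The question thus becomes one about set systems with a forbidden interval of intersection sizes. That problem, which is much older, is the subject of this paper.

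We write $[a,b]$ for the set of integers $i$ with $a\le i\le b$, we put $[n]=[1,n]$, and $\binom Xk$ is the family of $k$-subsets of $X$. All families are finite. The \textit{$j$-shadow} $\Delta_j(\cF)$ consists of the $j$-sets contained in some member of $\cF$. A \textit{Steiner system} $S(\ell,b,n)$ is a family of $b$-subsets of $[n]$, called blocks, such that each $\ell$-subset of $[n]$ lies in exactly one block.

Let $\ell,\ell'$ be positive integers with $\ell+\ell'<k$. A family $\cF$ of $k$-sets is an \textit{$(\ell,\ell')$-system} if
\[|A\cap B|\notin[\ell,k-\ell'-1]\qquad\text{for all }A,B\in\cF.\]
The number of forbidden sizes is $k-\ell-\ell'$. Let $M(n,k,\ell,\ell')$ be the maximum size of an $(\ell,\ell')$-system in $\binom{[n]}k$. When just one size is forbidden, determining this function is the Erd\H os--S\'os problem; see \cite{EKL,Ku} for its history.

Frankl and F\"uredi \cite{FF} proved that $M(n,k,\ell,\ell')$ has order $n^{\max\{\ell,\ell'\}}$. For $\ell<\ell'$ and large $n$ they also found the exact value, which is attained by the $k$-sets containing $k-\ell'$ fixed elements. For $\ell\ge\ell'$ there is a better construction. Take sets of size $k+\ell'$, any two of which share fewer than $\ell$ elements, and take all their $k$-subsets. By R\"odl's packing theorem \cite{R}, this gives an $(\ell,\ell')$-system of size
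\begin{equation}\label{conj}
(1+o(1))\binom n\ell\frac{\binom{k+\ell'}{k}}{\binom{k+\ell'}{\ell}}.
\end{equation}
Frankl \cite{F} showed that this is optimal if one size is forbidden and $k-\ell$ is a prime. Frankl and F\"uredi \cite{FF} showed that it is optimal whenever $k-\ell$ has a prime power divisor larger than $\ell'$. It is conjectured that $M(n,k,\ell,\ell')$ is given by (\ref{conj}) for all $\ell\ge\ell'$; see \cite{F,FF}.

If $k-\ell\ge2\ell'$, then the conjecture follows easily from Katona's intersecting shadow theorem \cite{Ka}. In the remaining range $k-\ell<2\ell'$, the hypothesis of Frankl and F\"uredi says that $k-\ell$ itself is a prime power, and this fails for almost all parameters. Refinements of the polynomial method by Mubayi and R\"odl \cite{MR} and by Balogh and Linz \cite{BL} weaken the arithmetic hypothesis when $\ell$ is small compared with $k-\ell$. We are not aware of such an improvement in the range $\ell\ge\ell'>(k-\ell)/2$.

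Our main theorem needs no divisibility condition on $k-\ell$. It is enough that the interval $[\ell'+1,k-\ell]$ of forbidden values of $|A\setminus B|$ contains a prime.

\begin{thm}\label{main}
Let $\ell\ge\ell'$, and assume that there is a prime $q$ with $\ell'<q\le k-\ell$. Then for every $n\ge k$, every $(\ell,\ell')$-system $\cF\subseteq\binom{[n]}k$ satisfies
\[|\cF|\le\binom n\ell\frac{\binom{k+\ell'}{k}}{\binom{k+\ell'}{\ell}}.\]
Equality holds if and only if $\cF$ consists of the $k$-subsets of the blocks of a Steiner system $S(\ell,k+\ell',n)$. The bound is attained for infinitely many $n$, and it exceeds $M(n,k,\ell,\ell')$ by $O(n^{\ell-1})$ as $n\to\infty$.
\end{thm}

By Bertrand's postulate, the theorem includes the range $k-\ell\ge2\ell'$. The smallest new case concerns $10$-sets no two of which meet in $4$ or $5$ elements. There are at most $\binom n4$ such sets, with equality only for the families coming from an $S(4,14,n)$. Known bounds on gaps between primes give the following general statement.

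\begin{cor}\label{almost}
There is an absolute constant $k_0$ such that the conclusions of Theorem \ref{main} hold whenever $k\ge k_0$, $\ell\ge\ell'$ and $k-\ell-\ell'\ge1+k^{0.525}$. In particular, the conjecture is true for all but $O(N^{2.525})$ of the $\Theta(N^3)$ triples $(k,\ell,\ell')$ with $\ell\ge\ell'$ and $\ell+\ell'<k\le N$.
\end{cor}

We do not prove the conjecture in full. It remains open when $[\ell'+1,k-\ell]$ lies between two consecutive primes and $k-\ell$ is not a prime power. In particular, for a single forbidden size our hypothesis says that $k-\ell$ is a prime, and we only recover the theorem of Frankl.

Theorem \ref{main} is a consequence of a shadow inequality. Katona \cite{Ka} proved the inequality below for families in which any two members meet in at least $k-\ell'$ elements. We show that it survives when intersections of size less than $\ell$ are allowed as well.

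\begin{thm}\label{shadow}
Let $\cF$ be a $k$-uniform $(\ell,\ell')$-system, and assume that there is a prime $q$ with $\ell'<q\le k-\ell$.

(i) If $\max\{\ell,\ell'\}\le j\le k$, then
\[|\Delta_j(\cF)|\ge|\cF|\frac{\binom{k+\ell'}{j}}{\binom{k+\ell'}{k}}.\]

(ii) If $j=\ell\ge\ell'$, then equality holds if and only if $\cF=\bigcup_{X\in\cX}\binom Xk$ for a family $\cX$ of $(k+\ell')$-sets, any two of which share fewer than $\ell$ elements.
\end{thm}

For $\ell\le\ell'$, part (i) gives $M(n,k,\ell,\ell')\le\binom n{\ell'}$ for every $n$. For graphs, it shows that the largest $B_{r,s}$-free clique maximizes the number of large cliques relative to the number of smaller ones.

\begin{thm}\label{graph}
Let $s\ge1$ and $0\le t\le r-s-2$, and assume that some prime $q$ satisfies $|q-(r-s)|\le t$. If $\max\{s,r-s-t-1\}\le j\le r+t$, then every $B_{r,s}$-free graph $G$ satisfies
\[\cN(K_{r+t},G)\le\frac{\binom{2r-s-1}{r+t}}{\binom{2r-s-1}{j}}\,\cN(K_j,G).\]
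Equality holds for $G=K_{2r-s-1}$.
\end{thm}

The proofs follow Frankl and Wilson \cite{FW} and Frankl \cite{F} in studying an inclusion matrix modulo a prime. There, the prime divides $k-\ell$, and a single congruence per member shows that the rows are independent. For our prime $q$ the rows can be dependent modulo $q$. We use one congruence for each subset of a member that omits $k-\ell-q$ elements, and this splits any dependency among certain classes of the family. We then show that a class that carries a dependency shares no part of its shadow with the other classes. Such a class can be treated separately, in characteristic zero.

\section{Forbidding an interval and bounding the rank}\label{secrank}

From now on we write $m=\ell'$ and $d=k-\ell$, so the forbidden values of $|A\setminus B|$ are $m+1,\dots,d$. Given a family $\cF$ and a set $T$, let $v_T$ be the vector with coordinates indexed by $\Delta_m(\cF)$ that has a $1$ at $S$ if $S\subseteq T$, and a $0$ otherwise. If $T$ is contained in a member of $\cF$, then
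\begin{equation}\label{inner}
\langle v_T,v_B\rangle=\binom{|T\cap B|}{m}\qquad\text{for every }B\in\cF.
\end{equation}
The goal of this section is the following statement.

\begin{proposition}\label{rank}
Let $m\ge1$, let $q$ be a prime with $m<q\le d$, and let $m\le k\le d+m$. Let $\cF$ be a $k$-uniform family with $|A\setminus B|\notin[m+1,d]$ for all $A,B\in\cF$. Then the vectors $v_A$, $A\in\cF$, are linearly independent over $\QQ$. In particular, $|\cF|\le|\Delta_m(\cF)|$.
\end{proposition}

We begin with some elementary tools. Let $\cA$ be a $k$-uniform family and let $f$ be a function from $\cA$ to a field. The \textit{moment} of $f$ at a set $R$ is
\[\mu(R)=\sum_{A\in\cA,\ A\supseteq R}f(A).\]
Thus $\sum_Af(A)v_A=0$ means that the moments at all $m$-sets vanish. Double counting gives
\begin{equation}\label{down}
\sum_{T\supseteq R,\ |T|=j}\mu(T)=\binom{k-|R|}{j-|R|}\mu(R)\qquad\text{whenever }|R|\le j\le k.
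\end{equation}

\begin{lemma}\label{poly}
Let $P$ be a polynomial of degree $e$ with integer coefficients, and let $R$ and $B$ be sets. If $\mu(R')=0$ for all $R'\supsetneq R$ with $|R'|\le|R|+e$, then
\[\sum_{A\in\cA,\ A\supseteq R}f(A)P(|A\cap B|)=P(|R\cap B|)\,\mu(R).\]
\end{lemma}

\begin{proof}
Write $P(|R\cap B|+z)=\sum_{i=0}^ec_i\binom zi$, where the $c_i$ are integers and $c_0=P(|R\cap B|)$. For $A\supseteq R$ we substitute $z=|A\cap(B\setminus R)|$. Then $\binom zi$ counts the $i$-subsets of $B\setminus R$ that lie in $A$, so the left hand side equals
\[\sum_{i=0}^ec_i\sum_{I\subseteq B\setminus R,\ |I|=i}\mu(R\cup I).\]
All terms with $i\ge1$ vanish.
\end{proof}

A family is \textit{$d$-intersecting} if any two of its members share at least $d$ elements. The next lemma is the standard algebraic proof of Katona's inequality, compare \cite{FF84}.

\begin{lemma}\label{katalg}
Let $\cA$ be $(d+m)$-uniform and $d$-intersecting, and assume that $m!\ne0$ in the field. If $\mu(R)=0$ whenever $|R|\le m$, then $f=0$.
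\end{lemma}

\begin{proof}
Let $B\in\cA$, and apply Lemma \ref{poly} with $R=\emptyset$ and $P(y)=\prod_{i=d}^{d+m-1}(y-i)$. The left hand side is $m!f(B)$ and the right hand side is $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank}]
Assume first that $k=d+m$. The condition on $\cF$ then reads
\begin{equation}\label{gap}
|A\cap B|\notin[m,d-1]\qquad\text{for all }A,B\in\cF.
\end{equation}
Join two members of $\cF$ if they have at least $2m$ common elements, and call the connected components of the resulting graph \textit{classes}. A class is \textit{private} if its $m$-shadow is disjoint from the $m$-shadow of every other class, and it is \textit{shared} otherwise. Let $\cG$ be the union of the shared classes. Put
\[Q(y)=\prod_{i=d}^{2m-1}(y-i).\]

\begin{clm}\label{classes}
Every class is $d$-intersecting. If $\cC$ is a class and $B\in\cF\setminus\cC$ meets some member of $\cC$ in at least $m$ elements, then $d\le|A\cap B|\le2m-1$, and hence $Q(|A\cap B|)=0$, for every $A\in\cC$.
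\end{clm}

\begin{proof}
Let $A$ and $A'$ be joined, so that $|A\setminus A'|\le d-m$. If $B\in\cF$ and $|A\cap B|\ge m$, then (\ref{gap}) gives $|A\cap B|\ge d$. Hence $|A'\cap B|\ge m$, and by (\ref{gap}) again $|A'\cap B|\ge d$. By connectivity, a member $B$ that meets one member of a class in at least $m$ elements meets all of them in at least $d$ elements. For $B$ in the class, this is the first assertion. For $B$ outside the class, the upper bound $2m-1$ holds because $B$ is joined to no member of the class.
\end{proof}

In particular, if there is a shared class, then $d<2m$ and $Q$ has degree $2m-d$.

\begin{clm}\label{cong}
Let $A,B\in\cF$ and let $T\subseteq A$ with $|T|=q+m$. Then $\binom{|T\cap B|}{m}$ is congruent modulo $q$ to $1$ if $T\subseteq B$, and to $0$ otherwise.
\end{clm}

\begin{proof}
If $|A\cap B|<m$, then $T\not\subseteq B$ and the binomial coefficient is $0$. Otherwise $|A\cap B|\ge d$. As $|A\setminus T|=d-q$, we have $|T\cap B|=q+z$ with $0\le z\le m$. Since $m<q$, we get $\binom{q+z}m\equiv\binom zm\pmod q$. This is $1$ for $z=m$ and $0$ for $z<m$.
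\end{proof}

\begin{clm}\label{modq}
The vectors $v_A$, $A\in\cG$, are linearly independent over $\FF_q$.
\end{clm}

\begin{proof}
We may assume that $\cG\ne\emptyset$, so $d<2m<2q$. Let $f:\cG\to\FF_q$ satisfy $\sum_{A\in\cG}f(A)v_A=0$. Fix a shared class $\cC$, and let $\mu$ denote the moments of the restriction of $f$ to $\cC$. By Lemma \ref{katalg} and Claim \ref{classes}, it is enough to show that $\mu(R)=0$ whenever $|R|\le m$.

Let $T$ be a $(q+m)$-subset of a member of $\cC$. Taking the inner product of the dependency with $v_T$, and using (\ref{inner}) and Claim \ref{cong}, we see that the values of $f$ on the members of $\cG$ containing $T$ sum to $0$. All these members belong to $\cC$, because $|T|\ge2m$. Therefore
\[\mu(T)=0\qquad\text{for every $(q+m)$-set }T.\]

Put $h=d+m-2q$, and note that $h<m$. If $|R|=i\le m$, then (\ref{down}) gives $\binom{k-i}{d-q}\mu(R)=0$. This binomial coefficient divides the product of the integers in $[q+m-i+1,k-i]$, which is the empty product if $q=d$. If $i>h$, then these integers lie strictly between $q$ and $2q$. Hence $\mu(R)=0$ whenever $h<|R|\le m$.

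We handle the sets with $|R|\le h$, if there are any, by downward induction on $|R|$. Since $\cC$ is shared, Claim \ref{classes} provides a set $B$ with $Q(|A\cap B|)=0$ for every $A\in\cC$. We have
\[|R|+\deg Q\le h+2m-d=3m-2q<m,\]
so by the induction hypothesis and the previous paragraph, Lemma \ref{poly} applies with $P=Q$. It yields
\[Q(|R\cap B|)\,\mu(R)=0.\]
As $0\le|R\cap B|\le h$, the absolute value of each factor of $Q(|R\cap B|)$ lies in
\[[d-h,2m-1]=[2q-m,2m-1]\subseteq[q+1,2q-1].\]
Thus $Q(|R\cap B|)\ne0$ in $\FF_q$, and $\mu(R)=0$.
\end{proof}

Now suppose that $\sum_{A\in\cF}f(A)v_A=0$ for some nonzero $f:\cF\to\QQ$. If $\cC$ is a private class, then the restriction of $f$ to $\cC$ has moment $0$ at every $m$-set. By (\ref{down}), its moments at smaller sets vanish too, so $f$ vanishes on $\cC$ by Lemma \ref{katalg}. Hence $f$ is supported on $\cG$. We scale $f$ so that its values are integers with greatest common divisor $1$. Its reduction modulo $q$ then contradicts Claim \ref{modq}. This settles the case $k=d+m$.

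Finally, let $m\le k<d+m$, and add the same $d+m-k$ new elements to every member of $\cF$. This does not change any of the numbers $|A\setminus B|$. If $f:\cF\to\QQ$ has moment $0$ at every $m$-set, then by (\ref{down}) it has moment $0$ at every set of size at most $m$. So, viewed as a function on the enlarged family, it again has moment $0$ at every $m$-set. By the case already proved, $f=0$.
\end{proof}

The private classes do have to be removed before reducing modulo $q$. For example, let $m=4$, $d=6$ and $q=5$, and take all $10$-subsets of a $14$-set. Every $4$-set lies in $210$ members, so the vectors $v_A$ sum to zero modulo $5$.

\section{Forbidding an interval and counting shadows}

Here we prove Theorem \ref{shadow}. To describe the case of equality we need the extremal families in Katona's theorem.

\begin{thm}[Katona \cite{Ka}]\label{katona}
Let $d,m\ge1$ and let $\cC$ be a nonempty $(d+m)$-uniform $d$-intersecting family. Then $|\Delta_m(\cC)|\ge|\cC|$, with equality if and only if $\cC=\binom X{d+m}$ for a set $X$ of size $d+2m$.
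\end{thm}

\begin{proposition}\label{equal}
Let $\cF$ be as in Proposition \ref{rank}, with $k=d+m$. If $|\cF|=|\Delta_m(\cF)|$, then $\cF=\bigcup_{X\in\cX}\binom Xk$ for a family $\cX$ of $(d+2m)$-sets, any two of which share fewer than $m$ elements.
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{secrank}. The $m$-shadows of $\cG$ and of the private classes partition $\Delta_m(\cF)$. By Proposition \ref{rank}, each of these families is at most as large as its $m$-shadow, so equality holds for each of them. By Theorem \ref{katona}, it remains to show that $\cG=\emptyset$.

Suppose that $\cG\ne\emptyset$, so that $d<2m$. We restrict all vectors to the coordinates in $\Delta_m(\cG)$ and work over $\FF_q$. By Claim \ref{modq} and $|\cG|=|\Delta_m(\cG)|$, the vectors $v_A$, $A\in\cG$, form a basis of the whole space. Let $S$ be an $m$-set that lies in the shadows of two different classes. We derive a contradiction in each of two cases.

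\medskip

\textit{Case 1: $q<d$.} For a shared class $\cC$, let $Z_\cC$ be the span of the vectors $v_A$, $A\in\cC$. Let $a\in A\in\cC$, let $T$ be either $A$ or $A\setminus\{a\}$, and let $B\in\cG\setminus\cC$. By Claim \ref{classes}, the number $|T\cap B|$ is either less than $m$ or belongs to $[d-1,2m-1]\subseteq[q,q+m-1]$. In both cases (\ref{inner}) gives $\langle v_T,v_B\rangle=0$ in $\FF_q$.

Taking $T=A$ shows that $Z_\cC$ is contained in the orthogonal complement of the span of the vectors $v_B$, $B\in\cG\setminus\cC$. This complement has dimension $|\cC|$, so it equals $Z_\cC$. Taking $T=A\setminus\{a\}$ now shows that $v_{A\setminus\{a\}}\in Z_\cC$.

For an element $a$, let $\pi_a$ be the linear map that replaces by $0$ the coordinates at the $m$-sets not containing $a$. Then $\pi_av_A=v_A-v_{A\setminus\{a\}}$ if $a\in A$, and $\pi_av_A=0$ otherwise. So $Z_\cC$ is invariant under every $\pi_a$. If $S\subseteq A\in\cC$, then applying the maps $\pi_a$, $a\in S$, to $v_A$ gives the unit vector at $S$, which therefore lies in $Z_\cC$. This happens for two different classes, although the sum of the spaces $Z_\cC$ is direct. This is a contradiction.

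\medskip

\textit{Case 2: $q=d$.} By (\ref{inner}) and Claim \ref{cong}, the square matrix $W$ with rows $v_A$, $A\in\cG$, satisfies $WW^{\mathsf T}=I$. Hence $W^{\mathsf T}W=I$. This means that the number of members of $\cG$ containing $S$ is $1$ modulo $q$. It also means that the number of members of $\cG$ containing any given $2m$-set is $0$ modulo $q$, since such a set is the union of two different $m$-sets.

Let $\cC$ be a class with $S\in\Delta_m(\cC)$, and let $\mu$ denote the moments of the constant function $1$ on $\cC$. The members containing a given $2m$-set all belong to one class, so $\mu$ vanishes at all $2m$-sets. If $m<|R|\le2m$, then $k-|R|<q$, and (\ref{down}) with $j=2m$ gives $\mu(R)=0$. Choose $B\in\cG\setminus\cC$ with $S\subseteq B$. As $\deg Q=2m-d<m$, Claim \ref{classes} and Lemma \ref{poly} with $R=S$ yield $Q(m)\mu(S)=0$. The factors of $Q(m)$ have absolute values in $[d-m,m-1]\subseteq[1,q-1]$, so $\mu(S)=0$.

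Thus in every class the number of members containing $S$ is $0$ modulo $q$. But these numbers sum to $1$ modulo $q$, a contradiction.
\end{proof}

Larger uniformities are reduced to the above by averaging over links, as in \cite{F,FF}. The \textit{link} of a set $R$ is $\cF(R)=\{F\setminus R:R\subseteq F\in\cF\}$.

\begin{proof}[Proof of Theorem \ref{shadow}]
Let $|R|=j-m$. The link $\cF(R)$ is $(k-j+m)$-uniform, where $m\le k-j+m\le d+m$, and no two of its members have $|A\setminus B|\in[m+1,d]$. By Proposition \ref{rank},
\begin{equation}\label{link}
|\cF(R)|\le|\Delta_m(\cF(R))|=|\{S\in\Delta_j(\cF):R\subseteq S\}|.
\end{equation}
Summing over all $R$ gives $\binom k{j-m}|\cF|\le\binom jm|\Delta_j(\cF)|$. This proves (i), because
\[\frac{\binom k{j-m}}{\binom jm}=\frac{k!\,m!}{j!\,(k+m-j)!}=\frac{\binom{k+m}j}{\binom{k+m}k}.\]

The families described in (ii) attain equality, since each $X\in\cX$ contributes $\binom{k+m}k$ members and $\binom{k+m}\ell$ sets of the shadow, and these contributions are disjoint. Conversely, assume that $j=\ell\ge m$ and that equality holds in (i). Then equality holds in (\ref{link}) for every $(\ell-m)$-set $R$, and Proposition \ref{equal} describes each link. So whenever $R\subseteq F\in\cF$ and $|R|=\ell-m$, there is a $(k+m)$-set $X(F,R)\supseteq F$ with the following property.
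\begin{itemize}
\item[($*$)] A $k$-set $F'\supseteq R$ with $|F\cap F'|\ge\ell$ belongs to $\cF$ if and only if $F'\subseteq X(F,R)$. In that case $X(F',R)=X(F,R)$.
\end{itemize}

It follows that for any $u\in F\setminus R$ we have
\[X(F,R)=F\cup\{x\notin F:(F\setminus\{u\})\cup\{x\}\in\cF\}.\]
If two choices of $R$ differ in one element, then the same $u$ can be used for both, as $\ell-m+1<k$. Hence $X(F)=X(F,R)$ does not depend on $R$.

Let $F'\subseteq X(F)$ be a $k$-set with $|F\cap F'|=k-1$. Choosing $R\subseteq F\cap F'$ in ($*$), we get $F'\in\cF$ and $X(F')=X(F)$. By repeating such exchanges, we see that every $k$-subset $F'$ of $X(F)$ belongs to $\cF$ and has $X(F')=X(F)$. So $\cF=\bigcup_{X\in\cX}\binom Xk$ with $\cX=\{X(F):F\in\cF\}$.

Finally, suppose that $X,X'\in\cX$ contain a common $\ell$-set $S$. Choose $k$-sets $F\subseteq X$ and $F'\subseteq X'$ containing $S$, and choose $R\subseteq S$. Then ($*$) gives $X=X'$.
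\end{proof}

\section{Forbidding an interval and counting sets}

Two further results are needed for Theorem \ref{main} and Corollary \ref{almost}.

\begin{thm}[Keevash \cite{Ke}]\label{keevash}
Fix $b>\ell\ge1$. If $n$ is large enough and $\binom{b-i}{\ell-i}$ divides $\binom{n-i}{\ell-i}$ for every $0\le i<\ell$, then a Steiner system $S(\ell,b,n)$ exists.
\end{thm}

\begin{thm}[Baker, Harman, Pintz \cite{BHP}]\label{bhp}
For all sufficiently large $x$, there is a prime $q$ with $x-x^{0.525}\le q\le x$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound follows from Theorem \ref{shadow} (i) with $j=\ell$, as $|\Delta_\ell(\cF)|\le\binom n\ell$. Equality holds if and only if $\cF$ is as in Theorem \ref{shadow} (ii) and $\Delta_\ell(\cF)=\binom{[n]}\ell$. This says exactly that $\cX$ is a Steiner system $S(\ell,b,n)$, where $b=k+\ell'$.

If $n\equiv b\pmod{b!}$, then for $0\le i<\ell$ we have
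\[(n-i)\cdots(n-\ell+1)\equiv(b-i)\cdots(b-\ell+1)\pmod{b!}.\]
The right hand side divides $b!$, so it divides the left hand side. Thus the conditions of Theorem \ref{keevash} hold, and the bound is attained for all large $n$ in this residue class. For any other large $n$, we use such a family on $n'$ elements, where $n-b!<n'<n$. This loses only $O(n^{\ell-1})$ sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{almost}]
We have $k^{0.525}<d\le k$, so $d$ is large if $k$ is. By Theorem \ref{bhp} there is a prime $q\le d$ with
\[q\ge d-d^{0.525}\ge k-\ell-k^{0.525}\ge\ell'+1,\]
and Theorem \ref{main} applies. The triples with $k\le N$ that are left out have $k<k_0$ or $k-\ell-\ell'<1+N^{0.525}$, so there are $O(N^{2.525})$ of them.
\end{proof}

\section{Forbidding $B_{r,s}$ and counting cliques of two sizes}

It remains to return to graphs. The reduction below is the one used by Gerbner and Patk\'os \cite{GP}.

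\begin{proof}[Proof of Theorem \ref{graph}]
Let $\cF$ be the family of vertex sets of the $(r+t)$-cliques of $G$. Suppose that two members share $y$ vertices, where $s\le y\le s+2t$. Choose $s$ of the common vertices. Each of the two cliques has $r+t-y$ vertices outside the other, so it needs $\max\{0,y-s-t\}$ further common vertices to extend the chosen $s$ vertices to an $r$-clique. Since $2(y-s-t)\le y-s$, these further vertices can be chosen disjointly for the two cliques. This gives a copy of $B_{r,s}$, a contradiction.

Hence $\cF$ is a $k$-uniform $(\ell,\ell')$-system with $k=r+t$, $\ell=s$ and $\ell'=r-s-t-1$. For these parameters $k+\ell'=2r-s-1$, and the condition $\ell'<q\le k-\ell$ is the same as $|q-(r-s)|\le t$. Every set in $\Delta_j(\cF)$ spans a $j$-clique of $G$, so the inequality follows from Theorem \ref{shadow} (i). The graph $K_{2r-s-1}$ has fewer vertices than $B_{r,s}$, so it is $B_{r,s}$-free, and it gives equality.
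\end{proof}

\end{document}
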